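# Elliott-Yafet spin relaxation in n-doped gallium arsenide to all orders in the impurity and electron-electron interactions

Claude

*Autonomous unpublished manuscript*

*We obtain the Elliott-Yafet spin relaxation rates for ionized-impurity and electron-electron scattering without the Born approximation, for any screening cloud of nonnegative density. For weak screening the correction to the Born result is found explicitly. It is large and positive for donors and negative for electron pairs. For electron-electron scattering we derive an exact relation to the spin-drag rate, a bound valid at every temperature, and the nonexponential decay law of the degenerate gas. For degenerate GaAs with $10^{16}$ donors per cm³, higher orders and the shape of the cloud can shorten the impurity time from 13 μs to about 1 μs, but no cloud of Thomas-Fermi range brings it below 0.4 μs. The electron-electron time at 5 K exceeds 3 μs. Both remain longer than the measured 130 ns.*

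Electron spins in lightly doped gallium arsenide survive for a remarkably long time, reaching 130 ns at 5 K for a doping of $10^{16}\,\mathrm{cm^{-3}}$ [1]. Such lifetimes made the material a reference system for spintronics. One of the processes that limit them is the Elliott-Yafet (EY) mechanism [2], in which a collision flips the spin because the band states are mixed by spin-orbit coupling.

Chazalviel [3] and Boguslawski [4] calculated the EY rates for impurity and electron-electron scattering. Tamborenea, Kuroda and Bottesi [5] extended both to Fermi distributions of arbitrary polarization and found times two to three orders of magnitude longer than the measured ones. They left open whether a better treatment of screening, or the removal of the Born approximation, could close the gap. The later kinetic calculations of Jiang and Wu [6], the first-principles ones of Xu *et al.* [7], and the quantum-well study of Glazov, Semina and Sherman [8] also keep the Coulomb interaction at the Born level. Near the metal-insulator transition the data have instead been attributed to Dresselhaus coupling in the impurity band [9]. Higher Born orders have been studied for D'yakonov-Perel relaxation by Marchetti and D'Amico [10], and for skew scattering by Engel, Halperin and Rashba [11]. Coulomb distortion of spin-flip amplitudes is also known from work on polarized beams [12].

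Here we treat both EY channels to all orders in the screened interaction. The question raised in Ref. [5] is a real one. At the density of the experiment the Coulomb coupling exceeds unity, and we shall see that an unscreened donor would give nearly the measured rate. We show that screening of Thomas-Fermi range prevents this, whatever the shape of the cloud. The main new results are the weak-screening limit (10), the electron-electron rates (13) and (17), and the bounds (12), (14) and (20).

We take a parabolic band of mass $m$, a dielectric constant $\epsilon$, and $k_B=1$. The effective Bohr radius is $a=\epsilon\hbar^2/me^2$. Spin mixing adds the term $\lambda\,\boldsymbol\sigma\cdot(\nabla V\times\mathbf k)$ to the potential $V$ felt by each electron, with

$$
\lambda=\frac{\hbar^2}{2mE_G}\,\frac{\Delta(\Delta+2E_G)}{(\Delta+E_G)(2\Delta+3E_G)} .
$$

Here $E_G$ is the gap and $\Delta$ the spin-orbit splitting. Between plane waves this term gives the matrix element used in Ref. [5]. We keep amplitudes to first order in $\lambda$ and to all orders in $V$. As in Ref. [5], collisions are binary, and the two spin species have Fermi distributions $f_\pm$ with a common temperature $T$. We write $n=n_++n_-$, $n_d=n_+-n_-$, $\delta\mu=\mu_+-\mu_-$ and $1/T_1=-\dot n_d/n_d$.

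Each charge is neutralized by a static spherical cloud of nonnegative density and otherwise arbitrary shape. Let $Z(r)$ be the fraction of the cloud outside the radius $r$, and let $\langle\cdot\rangle_\rho$ be the average over the radial position $\rho$ in the cloud. With $m_r$ the reduced mass, $U=2m_rV/\hbar^2$ obeys

$$
U=2\eta k\,\big\langle (1/r-1/\rho)_+\big\rangle_\rho ,\qquad
U'=-\frac{2\eta k Z}{r^2},\qquad
\langle\rho^2\rangle_\rho=2\!\int_0^\infty\! Zr\,dr\le R^2 . \tag{1}
$$

Here $k$ is the relative wave number, and $\eta k=-1/a$ for a donor and $1/2a$ for a pair of electrons. Markov's inequality gives $Z\le\min(1,R/r,R^2/r^2)$. The moment $\langle\rho^2\rangle_\rho$ fixes the Fourier transform of $V$ at zero wave vector. For the Yukawa potential of Ref. [5] it equals $6/k_s^2$, with $k_s^2=4k_F/\pi a$.

Let $u_l$ be the regular solution of $u''=(U+L/r^2-k^2)u$, with $L=l(l+1)$, unit amplitude at infinity and phase shift $\delta_l$. Define

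$$
\beta_l=\frac{2L}{k^2}\int_0^\infty \frac{Z u_l^2}{r^3}\,dr,\qquad
S=\sum_{l\ge1}\frac{2l+1}{L}\,\beta_l^2 , \tag{2}
$$

and let $S_{\rm odd}$ be the same sum over odd $l$.

For impurity scattering, the phase shifts with $j=l\pm\frac12$ differ by

$$
-\frac{\lambda(2l+1)}{k}\int \frac{U'u_l^2}{r}\,dr=\lambda\eta k^2\,\frac{2l+1}{L}\,\beta_l .
$$

By the standard partial-wave formula [13], the amplitude is $F(\theta)+iG(\theta)\,\hat{\mathbf e}\cdot\boldsymbol\sigma$. Here $F$ is the exact spinless amplitude, $\hat{\mathbf e}$ is the unit vector along $\mathbf k'\times\mathbf k$, and

$$
G=-\lambda\eta k\sum_{l\ge1}e^{2i\delta_l}\,\frac{2l+1}{L}\,\beta_l\sin\theta\,P_l'(\cos\theta),\qquad
\int|G|^2d\Omega=4\pi(\lambda\eta k)^2S . \tag{3}
$$

Averaged over orientations, the spin-flip cross section is $\frac23\int|G|^2d\Omega$, and each flip changes $n_d$ by two units. For a donor density $n_i$,

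$$
\frac1{T_1}=\frac{16\pi n_i\lambda^2}{3a^2n_d}\int\frac{d^3k}{(2\pi)^3}\,\frac{\hbar k}{m}\,S(k)\,(f_+-f_-). \tag{4}
$$

Free waves in Eq. (2) give the Born value $S_B$. For the Yukawa potential, $S_B=(1+\alpha)\ln(1+2/\alpha)-2$ with $\alpha=k_s^2/2k^2$, and Eq. (4) reduces to the result of Ref. [5]. For $n_i=n$ and $T,\delta\mu\to0$,

$$
1/T_1=\Gamma_0\,S(k_F),\qquad \Gamma_0=16\pi n v_F\lambda^2/3a^2 . \tag{5}
$$

For electron-electron scattering, put $\mathbf K=\mathbf k_1+\mathbf k_2$ and $\mathbf k=(\mathbf k_1-\mathbf k_2)/2$. The spin-orbit terms of the pair are [14]

$$
\lambda(\boldsymbol\sigma_1+\boldsymbol\sigma_2)\cdot(\nabla V\times\mathbf k)+\tfrac12\lambda(\boldsymbol\sigma_1-\boldsymbol\sigma_2)\cdot(\nabla V\times\mathbf K).
$$

The first term produces the amplitude $G$. The second can be evaluated exactly. Replacing $V(\mathbf r)$ by $V(\mathbf r+\mathbf d)$ multiplies the $T$ matrix by $e^{i\mathbf q\cdot\mathbf d}$, where $\mathbf q=\mathbf k'-\mathbf k$. The element of $\nabla V$ between exact scattering states is therefore $i\mathbf q$ times the $T$ matrix. Hence

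$$
\mathcal F(\mathbf k',\mathbf k)=F+iG\,\hat{\mathbf e}\cdot(\boldsymbol\sigma_1+\boldsymbol\sigma_2)+\tfrac{i}{2}\lambda F\,(\boldsymbol\sigma_1-\boldsymbol\sigma_2)\cdot(\mathbf q\times\mathbf K).
$$

The antisymmetrized amplitude is $M=\mathcal F(\mathbf k',\mathbf k)-P_\sigma\mathcal F(-\mathbf k',\mathbf k)$, where $P_\sigma$ exchanges the spins. Let $\mathbf p=\mathbf k'+\mathbf k$, and let a tilde denote the argument $\pi-\theta$. The elements of $M$ that lower the total spin projection are as follows, after averaging over the spin axis.

- The two triplet-triplet elements contribute $\frac83|G+\tilde G|^2$ in total.
- The two singlet-triplet elements contribute $\frac13\lambda^2|(F\mathbf q\mp\tilde F\mathbf p)\times\mathbf K|^2$, one with each sign.

The exchange interference cancels between the last two. The remaining $F$ and $\tilde F$ terms have equal integrals over $\mathbf k'$, so $\sum|M|^2$ may be replaced by $\frac43X$, with

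$$
X=2|G+\tilde G|^2+\lambda^2|F|^2|\mathbf q\times\mathbf K|^2 . \tag{6}
$$

The collision rate per unit volume is $\frac14v|M|^2\,d\Omega'\,d^3k_1d^3k_2/(2\pi)^6$ times $\Pi=f_1f_2(1-f_1')(1-f_2')$, where $v=2\hbar k/m$. For a spin-lowering process, the reverse rate is smaller by the factor $e^{-\delta\mu/T}$. At small polarization $n_d=\nu\,\delta\mu/T$, with $\nu=\int f(1-f)\,d^3k/(2\pi)^3$. Therefore

$$
\frac1{T_1}=\frac{2}{3\nu}\int\frac{d^3k_1\,d^3k_2}{(2\pi)^6}\,v\int d\Omega'\;\Pi\,X . \tag{7}
$$

We will also use $\int2|G+\tilde G|^2d\Omega=8\pi\lambda^2S_{\rm odd}/a^2$ and $\int|F|^2q^2d\Omega=2k^2\sigma_{tr}$, where $\sigma_{tr}$ is the momentum-transfer cross section.

The estimates below rest on a hypervirial identity [15]. Differentiate

$$
\chi\,[u'^2+(k^2-U-L/r^2)u^2]-\chi'uu'+\tfrac12\chi''u^2
$$

and integrate over $r$. For $l\ge1$ this gives

$$
\int u^2\Big[\frac{2L\chi}{r^3}+2\chi'\Big(k^2-\frac L{r^2}\Big)\Big]dr
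=k^2\chi(\infty)+\int u^2\Big[\chi U'+2\chi'U-\frac{\chi'''}2\Big]dr . \tag{8}
$$

The boundary term at the origin vanishes if $r^j\chi^{(j)}$ is bounded for $j\le3$, and also for $\chi=r^{-2}$ when $l\ge2$. With $I_j=\int u^2r^{-j}dr$, the choices $\chi=1$ and $\chi=r^{-2}$ yield

$$
2LI_3=k^2+\int U'u^2dr,\qquad
6(L-2)I_5=4k^2I_3+\int\Big(\frac{U'}{r^2}-\frac{4U}{r^3}\Big)u^2dr . \tag{9}
$$

We begin with the results for $S$, which determines the impurity rate.

(i) *Weak screening. Let $Z(r)=z(r/D)$, with $z(0^+)=1$ and $x^jz^{(j)}(x)$ bounded for $j\le3$. At fixed $k$ and $\eta$, as $D\to\infty$,*

$$
S-S_B\to\Lambda(\eta)=\sum_{l\ge1}\frac{2l+1}{L}\big[(\beta_l^C)^2-1\big],\qquad
\beta_l^C=1-\frac{\eta}{2l+1}\Big[\pi-\sum_{j>l}\frac{2\eta}{j^2+\eta^2}\Big]. \tag{10}
$$

*The same holds for $S_{\rm odd}$, with the sum over odd $l$.*

To prove this, first take $Z=1$. Differentiate the radial equation with respect to $l$ and form the Wronskian of $u$ and $\partial_lu$. This gives $(2l+1)I_2=k[\pi/2-\partial_l\arg\Gamma(l+1+i\eta)]$, where the derivative equals $\sum_{j>l}\eta/(j^2+\eta^2)$. Equation (9) gives $\beta_l=1-2\eta I_2/k$, which is $\beta_l^C$. This radial integral is known from the theory of Coulomb excitation [16].

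Next fix $l$ and let $D\to\infty$. The regular solutions, normalized at the origin, converge to the Coulomb one on bounded intervals. The function $\mathcal E=u'^2+(k^2-U-L/r^2)u^2$ satisfies $|\mathcal E'|\le C\mathcal E/r^2$ at large $r$, with $C$ independent of $D$. The normalizations at infinity therefore converge too, and $u$ is uniformly bounded. Thus $\beta_l\to\beta_l^C$, and the Born coefficient $\beta_l^B$ tends to 1.

It remains to control large $l$ uniformly in $D$. Put $\xi=L/(kr)^2$. For a function $y(\xi)$, define

$$
Y(\xi)=\int_0^1y(1-\zeta^2+\xi\zeta^2)\,d\zeta ,
$$

which satisfies $Y-2(1-\xi)\,dY/d\xi=y$. With $\chi=Y$, the bracket on the left of Eq. (8) equals $2Ly/r^3$. We use $y=1$, $y=\xi^{-1/2}$ and $y=Z$. Since $\xi\zeta^2\le1-\zeta^2+\xi\zeta^2$, in each case $r^j\chi^{(j)}$ is bounded independently of $l$ and $D$ for $j\le3$. Also $|U|$ and $r|U'|$ are at most $2|\eta|k/r$. Consequently

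$$
\Big|\frac{2L}{k^2}\int\frac{y\,u^2}{r^3}\,dr-Y(0)\Big|\le C\Big(\frac{|\eta|I_2}{k}+\frac{I_3}{k^2}\Big). \tag{11}
$$

The first two choices of $y$ bound $2LI_3/k^2$ and $2\sqrt L\,I_2/k$ by constants plus the right side of Eq. (11). For large $l$ that side can be absorbed on the left, so $I_3=O(k^2/L)$ and $I_2=O(k/\sqrt L)$. The third choice then gives $\beta_l=Y(0)+O(1/l)$. The same argument with $U=0$ gives $\beta_l^B=Y(0)+O(1/l)$, with the same $Y(0)$. The terms of $S-S_B$ are thus $O(l^{-2})$ uniformly in $D$, and Eq. (10) follows by dominated convergence.

The function $\Lambda$ plays the role of the Bloch correction to the stopping logarithm [17], but it depends on the sign of the interaction. For donors, $(2l+1)(\beta_l^C-1)$ lies between $\pi|\eta|$ and $2\pi|\eta|$. Using $\sum1/L=1$ and $\sum1/[(2l+1)L]=3-4\ln2\equiv c$, we find

$$
2\pi|\eta|+c\,\pi^2\eta^2\le\Lambda\le4\pi|\eta|+4c\,\pi^2\eta^2 .
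$$

The lower bound is asymptotically exact for fast electrons and the upper bound for slow ones. The cross section of slow electrons therefore contains a term inversely proportional to the energy, which the Born theory misses. At one effective Rydberg (64 K in GaAs), $\Lambda(-1)\approx11.8$. This exceeds the entire Yukawa value $S_B\simeq\ln(4k^2/k_s^2)-2$ unless $k/k_s\gtrsim500$. For repulsion, $0<\beta_l^C<1$ by Eq. (9), so the correction is negative.

(ii) *Arbitrary screening. For a donor, at every energy and whenever the denominators are positive,*

$$
\beta_l\le\frac{L}{L-R/a},\qquad
\beta_l\le\frac{L}{L-R/a}\;\frac{4k^2R^2}{6(L-2)-25R/8a}. \tag{12}
$$

Indeed $U'\le2R/ar^3$, so the first of Eqs. (9) gives $2LI_3/k^2\le L/(L-R/a)$. For the second bound we use

$$
a\,(r^3U'-4r^2U)=\big\langle(10r-8r^2/\rho)\,\mathbf 1_{r<\rho}\big\rangle_\rho\le25R/8
$$

in the second of Eqs. (9), together with $Z\le R^2/r^2$. For $R<2a$, Eq. (12) bounds the rate (4) at every temperature and polarization. The density of the experiment has a larger $R$ and is treated separately below.

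We turn now to electron-electron scattering.

(i) *Nondegenerate gas. At small polarization,*

$$
\frac1{T_1}=\frac{8\pi n\lambda^2}{3a^2}\langle vS_{\rm odd}\rangle+8\Big(\frac{\lambda mT}{\hbar^2}\Big)^2\gamma_{sd}, \tag{13}
$$

*where the average is Maxwellian and $\gamma_{sd}=nm\langle v^3\sigma_{tr}\rangle/12T$.*

This follows from Eq. (7), because $\nu=n/2$, the vector $\mathbf K$ is independent of $\mathbf k$, and $\langle K^2\rangle=6mT/\hbar^2$. The quantity $\gamma_{sd}$ is the spin-drag rate [18], at which the relative drift of two Maxwellian spin populations decays. The singlet-triplet part of the EY rate is thus exactly proportional to the spin drag, at any coupling strength. Spin drag therefore sets a lower bound on $1/T_1$.

(ii) *Any temperature. At small polarization and for $R\le12a$,*

$$
\frac1{T_1}\le\Gamma_0\,\frac{T}{E_F}\Big[\frac94+2Ra\,k_F\bar k\Big], \tag{14}
$$

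*where $\bar k$ is the mean wave number of the gas.*

We first bound the two cross sections. Since $U\ge0$ and $U'\le0$, Eqs. (9) give $\beta_l\le1$, and also $\beta_l\le2k^2R^2/[3(L-2)]$ for $l\ge2$. The sum $\sum_{l\ge3}(2l+1)/[L(L-2)]$ telescopes to $1/8$. Hence

$$
S_{\rm odd}\le\tfrac32+\tfrac1{12}k^2R^2 . \tag{15}
$$

For $\sigma_{tr}$ we use the Gaspari-Gyorffy identity [19],

$$
k^2|\sin(\delta_l-\delta_{l+1})|=\Big|\int U'u_lu_{l+1}\,dr\Big| ,
$$

which is the integrated Wronskian of $u_{l+1}$ and $(l+1)u_l/r-u_l'$. Let $N_l=\int|U'|u_l^2\,dr$. For $l\ge1$ we have $N_l+2LI_3=k^2$ and $N_l\le(R/a)I_3$. Thus $N_l\le k^2s_l$, with $s_l=R/(R+2aL)$. This also holds for $l=0$, where $N_0+u_0'(0)^2=k^2$. The Schwarz inequality gives $\sin^2(\delta_l-\delta_{l+1})\le s_ls_{l+1}$. Since $(l+1)s_ls_{l+1}=(R/4a)(s_l-s_{l+1})$, the sum telescopes:

$$
k^2\sigma_{tr}=4\pi\sum_{l\ge0}(l+1)\sin^2(\delta_l-\delta_{l+1})\le\pi R/a . \tag{16}
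$$

Next let $g=f(1-f)$. Energy conservation gives $\Pi=(g_1g_2g_1'g_2')^{1/2}\le\frac12(g_1g_2+g_1'g_2')$, and $X$ is symmetric under $\mathbf k\leftrightarrow\mathbf k'$. We may therefore replace $\Pi$ by $g_1g_2$ in Eq. (7). Put $Q^2=k_1^2+k_2^2=2k^2+K^2/2$, so that $v\le\sqrt2\,\hbar Q/m$. Equations (15) and (16) give

$$
\frac1{T_1}\le\frac{4\pi\nu\lambda^2}{3a^2}\Big\langle v\Big(6+\frac{k^2R^2}{3}+RaK^2\Big)\Big\rangle_g
\le\frac{4\sqrt2\,\pi\hbar\nu\lambda^2}{3ma^2}\,\langle6Q+2RaQ^3\rangle_g ,
$$

where each electron carries the weight $g/\nu$.

Integration by parts gives $\int gk^jd^3k=(j+1)(mT/\hbar^2)\int fk^{j-2}d^3k$. At fixed density and with $f\le1$, the integral $\int fk^{-2}d^3k$ is largest for the filled Fermi sphere. With $\tau=T/E_F$, it follows that

$$
\nu\le\tfrac34n\tau,\qquad \nu\langle k_1^2\rangle_g=\tfrac34n\tau k_F^2,\qquad \nu\langle k_1^3\rangle_g=n\tau k_F^2\bar k .
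$$

Finally, $\langle Q\rangle_g\le\langle Q^2\rangle_g^{1/2}$ and $Q^3\le\sqrt2\,(k_1^3+k_2^3)$ yield Eq. (14).

(iii) *Degenerate gas. To leading order in $T$ and $\delta\mu$, for any ratio between them,*

$$
\frac1{T_1}=C_F\big[(2\pi T)^2+\delta\mu^2\big],\qquad
C_F=\frac{4m}{9\pi\hbar^3}\,\overline X,\qquad
\delta\mu=\frac{4E_F}{3}\frac{n_d}{n}. \tag{17}
$$

*Here $\overline X$ is the uniform average of $X$ over the positive octant of the sphere $K^2+p^2+q^2=4k_F^2$.*

On the Fermi surface $\mathbf K$, $\mathbf p$ and $\mathbf q$ are mutually orthogonal and obey this constraint. In the variables of Fermi-liquid theory [20], the measure $v\,d\Omega'd^3k_1d^3k_2/(2\pi)^6$ becomes $(m^2/2\pi^4\hbar^5)\,dK\,d\phi\,dE_1dE_2dE_1'$. Here $0<K<2k_F$, and $\phi$ is the angle from $\mathbf k$ to $\mathbf k'$ around $\mathbf K$. Integration over $K$ and $\phi$ gives $4\pi k_F\overline X$.

Every spin-lowering channel has the same mismatch $\delta\mu$ of chemical potentials, and therefore the same energy integral,

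$$
(1-e^{-\delta\mu/T})\int\Pi\,dE_1dE_2dE_1'=\tfrac16\,\delta\mu\,\big[\delta\mu^2+(2\pi T)^2\big].
$$

This integral is familiar from reactions in quark matter [21]. Multiplying by $2\cdot\frac14\cdot\frac43$ and dividing by $n_d=mk_F\delta\mu/2\pi^2\hbar^2$ gives Eq. (17).

At fixed $T$, with $1/t_0=C_F(2\pi T)^2$, the solution is

$$
n_d(t)=\frac{n_d(0)\,e^{-t/t_0}}{\sqrt{1+[\delta\mu(0)/2\pi T]^2\,(1-e^{-2t/t_0})}} .
$$

As $T\to0$ this becomes a $t^{-1/2}$ decay. Equation (17) also explains the numerical finding of Ref. [5] that $T_1$ loses its temperature dependence at large excitation. The crossover lies at $\delta\mu=2\pi T$.

In the Born approximation for the Yukawa potential, $F=-1/[a(q^2+k_s^2)]$ and $G=\lambda pqF/2$. With $b=k_s/2k_F$, the average is then elementary, exchange included:

$$
\overline X=\frac{\lambda^2}{a^2}\Big[\frac{1-b^2}{2b}\arctan\frac1b+\frac{b^2}{\sqrt{1+2b^2}}\arctan\frac{\sqrt{1+2b^2}}{b^2}-\frac12\Big]. \tag{18}
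$$

We can now confront the experiment [1]. For GaAs, $m=0.067m_0$, $\epsilon=12.9$, $E_G=1.519$ eV and $\Delta=0.341$ eV give $a=102$ Å and $\lambda=4.43$ Å². At $n=n_i=10^{16}\,\mathrm{cm^{-3}}$,

$$
k_Fa=0.68,\qquad E_F=29\ \mathrm K,\qquad 1/\Gamma_0=2.75\ \mu\mathrm s,\qquad 6/k_s^2=6.93\,a^2 .
$$

We allow every cloud with $\langle\rho^2\rangle_\rho\le R^2=7a^2$. At 5 K we have $\bar k<k_F$, and Eq. (14) gives

$$
T_1^{ee}>3.3\ \mu\mathrm s . \tag{19}
$$

For donors, the measured time would require $S\approx21$ in Eq. (5). The Born value of Ref. [5] is $S_B=0.21$, or 13 μs. The $p$ wave of an unscreened donor alone gives $\frac32(\beta_1^C)^2\approx16$. The outcome therefore depends on screening, and it is settled by the following statement.

*For $ka=0.68$, the supremum of $S$ over all clouds with $\langle\rho^2\rangle_\rho\le7a^2$ satisfies*

$$
2.7<\sup S<6.7 . \tag{20}
$$

For the proof set $a=1$, $x=kr$ and $w=u/r^2$. We use the amplitude function of the variable-phase method [22]. Let $H$ be the free outgoing wave, so that $H_1=e^{ix}(1+i/x)$ and $H_2=e^{ix}(1+3i/x-3/x^2)$. Put $J=uH_x-u_xH$ and $A=|J|$. Then $A(\infty)=1$, $J_x=-UuH/k^2$ and $u=\mathrm{Im}(H^*J)$. It follows that

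$$
\ln A(r)^2\le\frac1k\int_r^\infty|U|\,|H|^2\,dr' . \tag{21}
$$

Maximizing the contribution of a single shell over its radius gives

$$
r^2|U|\le\frac R2,\qquad r^3|U|\le\frac{8R^2}{27},\qquad
\int_r^\infty|U|\,dr'\le\frac{0.102R^2}{r^2},\qquad
\int_r^\infty\frac{|U|}{r'^2}\,dr'\le\frac{R^2}{16r^4}. \tag{22}
$$

For the last two, a shell of radius $\rho=yr>r$ contributes $2(\ln y-1+1/y)$ and $(1-1/y)^2/r^2$. Divided by $y^2$, these are largest at $y\approx2.40$ and $y=2$.

Consider first $l=1$, and take $r_1=2.2$. The function $r|U|/2=\langle(1-r/\rho)_+\rangle_\rho$ is convex. It equals 1 at the origin and is at most 0.2143 at $r_1$. It lies below its chord, so for $r\le r_1$

$$
U-k^2\ge-\frac2r+0.714-0.4624>-\frac2r+\frac14 .
$$

Sturm comparison with the hydrogenic function $r^2e^{-r/2}$ gives $w'/w\ge-\frac12$ on this interval. In particular, $\omega\equiv u_x/u\ge0.6016$ at $x=kr_1=1.496$. The ratio

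$$
A^2/u^2=(\omega+1/x)^2+(1-1/x^2-\omega/x)^2 \tag{23}
$$

increases with $\omega>0$, so it is at least 1.635 there. Equations (21) and (22) give $\ln A^2\le(0.1476+0.0404)/0.68$, so $A^2\le1.319$ for all $r\ge r_1$. Therefore $w(r_1)^2\le0.0345$.

At any later maximum of $|w|$ we have $\omega=2/x$, and Eq. (23) gives $w^2=k^4A^2/(x^4+3x^2+9)<0.032$. Since $w\to0$ at infinity, we conclude that $w^2\le0.312\,e^{-\min(r,r_1)}$ for all $r$.

This weight is nonincreasing, while $0\le Z\le1$ and $\int Zr\,dr\le R^2/2$. Its integral against $Zr$ is therefore largest when $Z=1$ on $(0,R)$. Thus

$$
\beta_1=\frac4{k^2}\int Zw^2r\,dr\le\frac{4\times0.312}{0.4624}\,\big(1-2.12\,e^{-2.2}\big)<2.066 ,
$$

and the $p$ wave contributes less than 6.41 to $S$.

For $l=2$ we have $(r^4w')'=r^2w\,[4-r^2(k^2+|U|)]$. By Eq. (22) the bracket is positive for $r\le2.4$, so $|w|$ has its maximum beyond that radius. There $|H_2|^2\le3.40$, and Eq. (21) gives $A^2\le1.86$. At the maximum $\omega=2/x$, so

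$$
w^2=\frac{k^4A^2}{x^4+x^2+24+144/x^2}\le\frac{k^4A^2}{80}.
$$

Hence $\beta_2\le(12/k^2)(R^2/2)\,k^4A^2/80<0.452$, which contributes less than 0.171.

For $l\ge3$, Eq. (12) gives $\beta_l\le3.22/(L-2)$. These waves contribute at most

$$
3.22^2\sum_{l\ge3}\frac{2l+1}{L(L-2)^2}\le3.22^2\Big[\frac7{1200}+\frac1{18}\cdot\frac1{15}\Big]<0.10 ,
$$

where we used $\sum_{l\ge4}(2l+1)/[L(L-2)]=1/15$. The three contributions add to less than 6.7.

For the lower bound, take a single shell of radius 2.6. Inside it, $u\propto r^2e^{-r/2}\psi(r)$ for $l=1$, with $\psi=\sum c_jr^j$, $c_0=1$, $c_1=0$ and

$$
(j+2)(j+5)\,c_{j+2}=(j+1)\,c_{j+1}+0.05683\,c_j .
$$

At the shell, $\psi=1.055$, $\psi'/\psi=0.0482$ and $A=1$. Equation (23) then gives $u^2=0.807$. Since $\psi\ge1$, we have $w^2\ge0.213\,e^{-r}$ inside the shell. Thus $\beta_1>1.348$ and $S>2.7$, which completes the proof of Eq. (20).

In the degenerate limit, the shortest impurity time allowed by this class of potentials therefore lies between 0.41 and 1.02 μs. The Born-Yukawa time can be too long by more than a factor of twelve, yet the rate always falls short of experiment by a factor of at least three. The larger coupling $\lambda=5.3$ Å² used in Ref. [11] would lower the bound only to 0.28 μs. Imposing the Friedel sum rule in addition can only raise it.

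These conclusions have definite limits. Equation (20) concerns the Fermi energy, so it bounds the impurity rate only for $T\ll E_F$. Equation (14) needs no such restriction. The class (1) excludes dynamical screening and clouds with regions of negative density, such as those produced by Friedel oscillations. We have also kept the binary-collision picture of Ref. [5], which is marginal near the metal-insulator transition. Our bounds say nothing about localization or impurity-band hopping [9].

In summary, we have extended the theory of impurity and electron-electron EY relaxation to all orders in the screened Coulomb interaction. For weak screening, attraction strongly enhances the spin-flip cross section of donors, while repulsion reduces the triplet cross section of electron pairs. Part of the electron-electron rate is fixed exactly by spin drag, and in the degenerate gas that rate is proportional to $(2\pi T)^2+\delta\mu^2$. Within the stated class of potentials, neither the removal of the Born approximation nor a different screening profile of Thomas-Fermi range can account for the longest spin lifetime measured in Ref. [1].
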